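# Rado Sets and Rado Measures in Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a countable dense subset of a normed space, and make each pair of points of $V$ at distance less than 1 an edge, independently with probability $p$. The set $V$ is *Rado* if the resulting graph is almost surely unique up to isomorphism. We characterize the Rado sets in every normed space, answering two questions of Balister, Bollobás, Gunderson, Leader and Walters. The criterion is a finiteness condition on the group of step-isometries of $V$. No Borel condition can replace it: already on the real line, the Rado sets form a complete analytic set. So do the renormings of $\ell_2$ that admit a Rado set.

When $V$ is sampled from a measure, we prove that the Rado property forces the graph to be independent of the sample. For a non-atomic measure, the only alternative is that every isomorphism type has probability zero. Both cases occur for Gaussian measures on $C[0,1]$: fractional Brownian motion of Hurst index $H$ yields Rado sets if and only if $H\ge\frac12$.

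## 1. Overview

Throughout, $X$ is a non-zero separable real Banach space and $V$ is a countable dense subset of $X$. (An incomplete normed space may be replaced by its completion.) Two distinct points of $V$ form a *close pair* if their distance is less than 1. For $p\in(0,1)$, the random graph $\mathrm{LARG}(V,p)$ has each close pair as an edge, independently with probability $p$. The set $V$ is *Rado* if two independent copies of this graph are almost surely isomorphic, and *strongly non-Rado* if they are almost surely not.

A Borel probability measure $\mu$ of full support on $X$ gives a random vertex set, namely the set of terms of an i.i.d. sequence. We call $\mu$ *universally Rado* if there is a single graph to which $\mathrm{LARG}(V,p)$ is almost surely isomorphic, for almost every such $V$ and every $p$. We ask which sets are Rado, which measures are universally Rado, and which spaces contain a Rado set.

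Bonato and Janssen [5] introduced the model. They proved that a dense subset of $\ell_\infty^d$ is Rado if no two of its points differ by an integer in any coordinate, and that the Euclidean plane has no Rado sets. Balister, Bollobás, Gunderson, Leader and Walters [3] showed that a finite-dimensional space contains a Rado set exactly when it has the form $U\oplus_\infty\mathbb R$, and that typical sets are Rado only in $\ell_\infty^d$. They also found sets that are neither Rado nor strongly non-Rado. Their main open question was to decide which countable dense sets are Rado. Their second question asks the same in infinite dimensions.

Bonato, Janssen and Quas constructed universally Rado measures on $c$ and $c_0$ in [6], and on $C[0,1]$ in [7]. The latter paper, which is our starting point, shows that Brownian motion and random polynomials lead to different universal graphs. Balogh, Walters and Zsák [4] proved that typical sets are strongly non-Rado in strictly convex reflexive spaces of dimension at least two. Wang, Tang and Luo [15] extended this to strictly convex spaces with separable dual. It is also shown in [4] that spaces with a 1-symmetric basis contain Rado sets, while some infinite-dimensional spaces contain none. As far as we know, no necessary and sufficient condition for a set to be Rado was available, even in $\mathbb R$.

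We give such a condition. A *step-isometry* is a bijection $\theta$ between two sets with $\lfloor\|\theta x-\theta y\|\rfloor=\lfloor\|x-y\|\rfloor$ for all $x,y$. For finite $A\subseteq V$, the *algebraic closure* $\operatorname{acl}(A)$ consists of the points that have a finite orbit under the step-isometries of $V$ fixing $A$ pointwise. We call $V$ *tame* if each $\operatorname{acl}(A)$ contains only finitely many close pairs. Our results are as follows.

1. A set is Rado if and only if it is tame and $\operatorname{acl}(\varnothing)$ contains no close pair. It is strongly non-Rado if and only if it is not tame. In the remaining case the graph has finitely many isomorphism types, up to a null set (Theorem 4).
2. A measure that produces Rado sets with positive probability is universally Rado. A non-atomic measure is universally Rado exactly when all step-isometry invariants of finite samples have discrete distributions. Otherwise its samples are almost surely strongly non-Rado (Theorem 8).
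3. Fractional Brownian motion is universally Rado for $H\ge\frac12$ and gives strongly non-Rado sets for $H<\frac12$ (Theorem 11). The Brownian example of [7] therefore lies exactly at a phase transition.
4. In every space $U\oplus_\infty\mathbb R$, no Borel property separates the Rado sets from the strongly non-Rado sets (Theorem 13). In contrast with [3], there is also no Borel criterion for an infinite-dimensional space to contain a Rado set (Theorem 14).

Algebraic closure has been used for related purposes elsewhere. Ackerman, Freer and Patel [2] showed that its triviality characterizes the almost sure isomorphism types of exchangeable random structures, and its finiteness appears in work on random automorphisms [8]. Actions of permutation groups with a conull orbit are studied in [12]. Section 4.1 adapts the analysis of types of measure zero by Ackerman, Freer, Kruckman and Patel [1].

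## 2. Isomorphisms and step-isometries

By [5] (see also the proof of Lemma 1 in [7]), almost every $G$ sampled from $\mathrm{LARG}(V,p)$ has the following property.

**(G1)** For all $x,y\in V$ and all integers $k\ge2$, we have $d_G(x,y)\le k$ if and only if $\|x-y\|<k$.

Whether isomorphisms of such graphs also preserve the relation $\|x-y\|<1$ was left open in [7] and in [4]. We need to know that they do, since this relation determines which edges are random.

Let $\Sigma_0$ be the set of functionals that are the unique norming functional of some unit vector. Such *smooth* vectors are dense in the unit sphere, by Mazur's theorem. Let $\Sigma$ be the set of norm-one functionals in the weak\* closure of $\Sigma_0$. Weak\* compactness gives
$$\|z\|=\max_{f\in\Sigma}f(z)\qquad(z\in X).\tag{1}$$

We use Dilworth's theorem [9]: a map between real Banach spaces that has dense image, and changes distances by a bounded additive amount, is at bounded distance from a surjective linear isometry.

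In the next proof, the weak inequality (3) is obtained as in [15, Section 2]; compare also [7, Theorem 16]. The additional point is that strict inequalities are preserved.

**Lemma 1.** *Let $V\subseteq X$ and $V'\subseteq X'$ be dense subsets of separable Banach spaces. Let $\theta\colon V\to V'$ be a bijection such that $\|x-y\|<k\iff\|\theta x-\theta y\|<k$ for all integers $k\ge2$. Then there is a surjective linear isometry $J\colon X\to X'$ such that $\theta-J$ is bounded and*
$$\operatorname{sgn}\big(f(x-y)-k\big)=\operatorname{sgn}\big(fJ^{-1}(\theta x-\theta y)-k\big)$$
*for all $f\in\Sigma$, $x,y\in V$ and $k\in\mathbb Z$.*

*Proof.* Extend $\theta$ to $X$ by first moving each point outside $V$ to a point of $V$ within distance 1. Dilworth's theorem then provides $J$. Replacing $\theta$ by $J^{-1}\theta$, we may assume that $X'=X$ and $J$ is the identity.

Let $f$ be the unique norming functional of the unit vector $u$. If $w_m-mu$ is a bounded sequence, then
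$$\|w_m-b\|-\|w_m-a\|\longrightarrow f(a-b)\qquad(a,b\in X).\tag{2}$$
Indeed, if $g_m$ norms $w_m-a$, then $g_m(u)\to1$, so $g_m\to f$ weak\*. The left side of (2) is at least $g_m(a-b)$. Exchanging $a$ and $b$ gives the matching upper bound.

Suppose $f(x-y)>k$. Choose $z_m\in V$ with $\|z_m-x\|<m$ and $z_m-x-mu\to0$. By (2), $\|z_m-y\|\ge m+k$ for large $m$. Hence $\|\theta z_m-\theta y\|-\|\theta z_m-\theta x\|>k$ for large $m$. Applying (2) to $w_m=\theta z_m$, we obtain
$$f(x-y)>k\ \Longrightarrow\ f(\theta x-\theta y)\ge k.\tag{3}$$
This implication passes to weak\* limits, so it holds for all $f\in\Sigma$. It also holds for $\theta^{-1}$.

Now let $f\in\Sigma$ and suppose $f(\theta x-\theta y)=k+\delta$ with $\delta>0$. Since $\|f\|=1$ and $V'$ is dense, there is $z\in V$ with $\|\theta z-\theta x\|<2$ and $f(\theta z-\theta x)>2-\delta$. Then $f(\theta z-\theta y)>k+2$, so $f(z-y)\ge k+2$ by (3) for $\theta^{-1}$. As $\|z-x\|<2$, we get $f(x-y)>k$.

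The converse implication follows by symmetry. Exchanging $x$ and $y$ and negating $k$ deals with the opposite inequality. $\square$

Together with (1), the lemma shows that $\theta$ preserves the sign of $\|x-y\|-k$ for every integer $k$. This gives the first corollary.

**Corollary 2.** *Every isomorphism between graphs satisfying* (G1) *is a step-isometry. Every step-isometry between dense sets preserves integer distances.*

**Corollary 3.** *A bijection $\theta$ between dense subsets of $C[0,1]$ is a step-isometry if and only if there are a homeomorphism $\psi$ of $[0,1]$ and a sign $\rho=\pm1$ such that*
$$\operatorname{sgn}\big((f-g)(t)-k\big)=\operatorname{sgn}\big(\rho\,(\theta f-\theta g)(\psi(t))-k\big)$$
*for all $f,g$ in its domain, all $t\in[0,1]$ and all $k\in\mathbb Z$.*

*Proof.* Evaluation at $t$ is the unique norming functional of $s\mapsto1-|s-t|$. Necessity therefore follows from Lemma 1 and the Banach–Stone theorem. Sufficiency holds because continuous functions attain their norms. $\square$

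## 3. Tame sets

Let $\Gamma$ be the group of step-isometries of $V$. For finite $A\subseteq V$, let $\Gamma_A$ be its pointwise stabilizer, so that $\operatorname{acl}(A)$ is the union of the finite $\Gamma_A$-orbits. Let $E$ be the set of close pairs, and let $E(A)$ be the set of those contained in $\operatorname{acl}(A)$. These are exactly the close pairs whose $\Gamma_A$-orbit is finite. Thus $V$ is tame when every $E(A)$ is finite. We identify a graph with its edge set, a subset of $E$.

**Theorem 4.** *Let $V$ be a countable dense subset of a normed space.*

1. *If $V$ is not tame, then for every $p\in(0,1)$, every isomorphism type has probability zero under $\mathrm{LARG}(V,p)$.*
2. *If $V$ is tame, then there is a set of graphs, of full measure for every $p\in(0,1)$, in which $G$ and $G'$ are isomorphic if and only if some element of $\Gamma$ maps $G\cap E(\varnothing)$ onto $G'\cap E(\varnothing)$.*

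*In particular, $V$ is Rado if and only if it is tame and $E(\varnothing)=\varnothing$, and its graph then does not depend on $p$. The set $V$ is strongly non-Rado if and only if it is not tame.*

Informally, once an isomorphism has been specified on $A$, it has only finitely many choices for the image of each pair in $E(A)$. Infinitely many such pairs would force infinitely many coincidences. All other pairs can be moved to independent positions, by *Neumann's lemma* [14, Lemma 2.3]: if a group acts with all orbits infinite, then any finite set can be moved off any other finite set.

*Proof.* Suppose $E(A)$ is infinite. It is then the union of infinitely many finite $\Gamma_A$-orbits $O_1,O_2,\ldots$. Fix $G_0\subseteq E$ satisfying (G1). If $G$ satisfies (G1) and is isomorphic to $G_0$, then $\gamma G=G_0$ for some $\gamma\in\Gamma$, by Corollary 2.

There are only countably many cosets $\gamma_0\Gamma_A$. If $\gamma\in\gamma_0\Gamma_A$, then
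$$|G\cap O_i|=|G_0\cap\gamma_0O_i|\quad\text{for all }i.$$
The left sides are independent binomial random variables, and each takes any prescribed value with probability at most $\max(p,1-p)$. Each coset therefore contributes a null event. This proves the first statement.

Now suppose $V$ is tame, and consider the following property of $G$.

**(G2)** For all finite $A\subseteq V$ and all finite $F_1\subseteq F\subseteq E\setminus E(A)$, there is $h\in\Gamma_A$ with $G\cap hF=hF_1$.

All orbits of $\Gamma_A$ on $E\setminus E(A)$ are infinite. By Neumann's lemma there are $h_1,h_2,\ldots\in\Gamma_A$ for which the sets $h_iF$ are pairwise disjoint. The events $G\cap h_iF=h_iF_1$ are independent and have the same positive probability. Since there are countably many triples $(A,F,F_1)$, property (G2) holds almost surely, for every $p$. It is also preserved by $\Gamma$.

Let $G$ and $G'$ satisfy (G1) and (G2). An isomorphism between them belongs to $\Gamma$, and so maps $G\cap E(\varnothing)$ onto $G'\cap E(\varnothing)$.

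For the converse, call $(A,\gamma)$ a *match* from $G$ to $G'$ if $A\subseteq V$ is finite, $\gamma\in\Gamma$, and the graphs $G$ and $\gamma^{-1}G'$ agree on $E(A)$. By hypothesis there is a match with $A=\varnothing$. We claim that for every match $(A,\gamma)$ and every finite $B\supseteq A$, there is a match $(B,\gamma')$ with $\gamma'|_A=\gamma|_A$.

Let $A'$ consist of $A$ and the endpoints of the pairs in $E(A)$. This is a finite subset of $\operatorname{acl}(A)$. Hence $\Gamma_{A'}$ has finite index in $\Gamma_A$, and $E(A')=E(A)$. The set $F=E(B)\setminus E(A)$ is finite. By (G2) for $\gamma^{-1}G'$, there is $h\in\Gamma_{A'}$ with
$$\gamma^{-1}G'\cap hF=h(G\cap F).$$
So $(\gamma h)^{-1}G'$ agrees with $G$ on $F$. It also agrees with $G$ on $E(A)$, whose pairs are fixed by $h$. This proves the claim, with $\gamma'=\gamma h$.

If $(A,\gamma)$ is a match from $G$ to $G'$, then $(\gamma A,\gamma^{-1})$ is a match from $G'$ to $G$. We may therefore apply the claim alternately in the two directions. This gives matches $(A_n,\gamma_n)$ whose restrictions $\gamma_n|_{A_n}$ increase to a bijection of $V$. The bijection is a step-isometry, and each close pair eventually belongs to $E(A_n)$, so it is an isomorphism from $G$ to $G'$.

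Finally, each subset of the finite set $E(\varnothing)$ equals $G\cap E(\varnothing)$ with positive probability. If $E(\varnothing)\ne\varnothing$, then the empty subset and the full subset lie in different orbits. The last assertions follow. $\square$

For a tame set, the isomorphism types of positive probability thus correspond to the $\Gamma$-orbits of subsets of $E(\varnothing)$. In particular, the probability that two independent samples are isomorphic is always a polynomial in $p$ with integer coefficients.

The theorem also explains the intermediate examples of [3]: every such set differs from a Rado set by finitely many points.

**Corollary 5.** *If $V$ is not strongly non-Rado, then deleting finitely many points makes it Rado. Hence in every normed space, either some countable dense set is Rado or all of them are strongly non-Rado.*

*Proof.* Delete the endpoints of the pairs in $E(\varnothing)$. They form a finite $\Gamma$-invariant set, so $\Gamma$ still acts by step-isometries on the remaining points. Algebraic closures can therefore only shrink, and Theorem 4 applies. $\square$

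The next corollary contains the existence theorem of [4] for 1-symmetric bases. It also applies to $L_q[0,1]\cong\ell_q(L_q[0,1])$ for $1\le q<\infty$.

**Corollary 6.** *Suppose that $X$ has a dense subspace that is an algebraic direct sum $Y_0\oplus Y\oplus Y\oplus\cdots$, where $Y\ne\{0\}$, and that permuting the copies of $Y$ preserves the norm. Then $X$ contains a Rado set.*

*Proof.* Define the support of a vector in this subspace to be the set of copies of $Y$ in which it is non-zero. Choose a dense sequence whose supports are non-empty and of strictly increasing sizes. Let $V$ be the union of the orbits of its terms under permutations.

If $A\subseteq V$ is finite and $S$ is the union of its supports, then every vertex not supported in $S$ has an infinite $\Gamma_A$-orbit. Only finitely many vertices are supported in $S$, and none if $A=\varnothing$. Apply Theorem 4. $\square$

Let $\Omega\subseteq X^{\mathbb N}$ be the $G_\delta$ set of dense sequences. We identify a property of $V(x)=\{x_1,x_2,\ldots\}$ with the corresponding subset of $\Omega$. Recall that a set is *analytic* if it is the projection of a Borel set. Analytic sets are universally measurable, and they are closed under countable unions and intersections.

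**Lemma 7.** *Tameness and the Rado property are analytic.*

*Proof.* A step-isometry of $V(x)$ is described by a map $\mathbb N\to\mathbb N$ satisfying Borel conditions. Fix indices for the points of $A$. The statement $x_i\notin\operatorname{acl}(A)$ says that, for every $m$, there are $m$ elements of $\Gamma_A$ with distinct values at $x_i$. It is therefore analytic.

The set $E(A)$ is finite if and only if, for some $N$, every close pair not contained in $\{x_1,\ldots,x_N\}$ has an endpoint outside $\operatorname{acl}(A)$. This is analytic, and so is the condition $E(\varnothing)=\varnothing$. $\square$

## 4. Rado measures and fractional Brownian motion

We now let the vertex set be random. We first turn Theorem 4 into a criterion on the measure, and then use it to locate a phase transition in $C[0,1]$.

### 4.1 Rado measures are universally Rado

Fix a Borel probability measure $\mu$ of full support on $X$, and equip $\Omega$ with $\mu^{\mathbb N}$. For $n\ge0$, an *$n$-invariant* is a Borel map $\Phi$ from $\Omega$ to a standard Borel space such that $\Phi(x)=\Phi(x')$ whenever some step-isometry $V(x)\to V(x')$ sends $x_i$ to $x_i'$ for all $i\le n$. Its value depends only on $V(x)$ and the first $n$ terms, so we may write it as $\Phi(V;x_1,\ldots,x_n)$. We call $\Phi$ *discrete* if it almost surely takes values in a fixed countable set.

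Apply the Hewitt–Savage law to $x_{n+1},x_{n+2},\ldots$, with the first $n$ terms fixed. By Fubini's theorem and exchangeability, there is a Borel map $\hat\Phi$ on $X^n$ such that, almost surely,
$$\Phi(V;x_{i_1},\ldots,x_{i_n})=\hat\Phi(x_{i_1},\ldots,x_{i_n})\quad\text{for all distinct }i_1,\ldots,i_n.\tag{4}$$
In particular, 0-invariants are almost surely constant.

**Theorem 8.** *If $V(x)$ is Rado with positive probability, then $\mu$ is universally Rado. If $\mu$ has no atoms, then exactly one of the following holds:*

1. *every invariant is discrete, and $\mu$ is universally Rado;*
2. *some invariant is not discrete, and $V(x)$ is almost surely strongly non-Rado.*

The proof consists of two lemmas.

**Lemma 9.** *If some invariant is not discrete, then $V(x)$ is almost surely not tame.*

*Proof.* Let $\Phi$ be a non-discrete $n$-invariant. Call $z\in X^n$ *$i$-free* if there is a set of $y\in X$ of positive measure such that replacing $z_i$ by $y$ leaves $\hat\Phi(z)$ unchanged.

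Suppose that almost every $z$ is $i$-free for every $i$. We claim that for each $k\le n$ and almost every $z$,
$$\mu^k\big\{y:\hat\Phi(y_1,\ldots,y_k,z_{k+1},\ldots,z_n)=\hat\Phi(z)\big\}>0.$$
This is trivial for $k=0$. If it holds for $k$, then for almost every $z$ it still holds after $z_{k+1}$ is replaced by almost any point. Integrating over the replacements that leave $\hat\Phi(z)$ unchanged gives the claim for $k+1$. The case $k=n$ says that $\Phi$ is discrete, a contradiction.

After permuting the arguments, we may thus assume that the tuples that are not $n$-free have positive measure. For a set of $a\in X^{n-1}$ of positive measure, there is then a set $N_a\subseteq X$, of positive measure and diameter less than 1, on which $\hat\Phi(a,\cdot)$ takes only values whose preimages are null.

Condition on $(x_1,\ldots,x_{n-1})=a$, and let $A$ be the set of entries of $a$. Almost surely, $x_i\in N_a$ for infinitely many $i\ge n$, and each such $i$ satisfies
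$$\hat\Phi(a,x_j)\ne\hat\Phi(a,x_i)\quad\text{for all }j\ge n,\ j\ne i.$$
These points $x_i$ are distinct. Since $\Gamma_A$ preserves $\Phi(V;a,\cdot)$, equation (4) shows that the orbit of each lies in $A\cup\{x_i\}$. Hence $E(A)$ is infinite.

So tameness fails with positive probability. It is a symmetric event, measurable by Lemma 7, and the Hewitt–Savage law finishes the proof. $\square$

**Lemma 10.** *If every invariant is discrete, then two independent vertex sets $V=V(x)$ and $V'=V(x')$ are almost surely step-isometric. If also $\mu$ has no atoms, then almost surely $\operatorname{acl}(A)=A$ for every finite $A\subseteq V$.*

*Proof.* Put $c(\Phi)=\mathbb P(\Phi(x)=\Phi(x'))$. Countably many $n$-invariants can be combined into one, so some $n$-invariant $\Phi_n$ minimizes $c$. We may assume that $\Phi_n$ records the equalities and the integer parts of the distances among $x_1,\ldots,x_n$. For any $n$-invariant $\Psi$, minimality applied to the pair $(\Phi_n,\Psi)$ gives, almost surely,
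$$\Phi_n(x)=\Phi_n(x')\ \Longrightarrow\ \Psi(x)=\Psi(x').\tag{5}$$

Let $S_{n+1}$ be the countable set of atoms of the law of $\Phi_{n+1}$. We use (5) for the invariant
$$\Psi(V;a)=\{s\in S_{n+1}: s=\Phi_{n+1}(V;a,v)\text{ for some }v\in V\}.$$
Say that tuples $a\in V^n$ and $a'\in (V')^n$, each of distinct vertices, are *matched* if $\Phi_n(V;a)=\Phi_n(V';a')$. By exchangeability, the following hold almost surely: the empty tuples are matched, matched tuples have the same value of $\Psi$, and $\Phi_{n+1}$ takes a value in $S_{n+1}$ on every tuple of distinct vertices.

It follows that if $a$ and $a'$ are matched and $v\in V$ lies outside $a$, then $(a,v)$ is matched with some $(a',v')$. The same is true with $V$ and $V'$ exchanged. By back-and-forth, every matched pair extends to a step-isometry $V\to V'$.

Suppose $\mu$ has no atoms, and fix a step-isometry $\theta\colon V\to V'$. Let $a$ list a finite set $A\subseteq V$ of size $n$, and let $v\notin A$. Since $\Phi_{n+1}$ is discrete, almost every tuple is $(n+1)$-free for it. By (4), it is therefore almost surely true, for all such $a$ and $v$, that infinitely many $w\in V'$ satisfy
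$$\Phi_{n+1}(V';\theta a,w)=\Phi_{n+1}(V';\theta a,\theta v).$$
For each of them, some step-isometry $\theta_w$ sends $(a,v)$ to $(\theta a,w)$. The maps $\theta^{-1}\theta_w\in\Gamma_A$ give $v$ an infinite orbit. $\square$

*Proof of Theorem 8.* Suppose $V(x)$ is Rado with positive probability. By Theorem 4 and Lemma 9, all invariants are discrete. By Lemma 10 and Fubini's theorem, almost every $V(x)$ is step-isometric to one set $V_0$. A step-isometry carries $\mathrm{LARG}(V(x),p)$ to $\mathrm{LARG}(V_0,p)$. Hence $V_0$ is Rado, and its graph is independent of $p$ by Theorem 4.

The dichotomy follows directly from the two lemmas, Theorem 4 and the first assertion. $\square$

### 4.2 Fractional Brownian motion

For $0<H<1$, let $\mu_H$ be the law on $C[0,1]$ of a fractional Brownian motion of Hurst index $H$, plus an independent standard normal constant. Thus $\mu_{1/2}$ is the shifted Brownian motion of [7].

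Following [7], we say that $f$ and $g$ *cross* at $t$ if $f(t)-g(t)\in\mathbb Z$. A countable subset of $C[0,1]$ is *IC-dense* if it has these properties.

**(IC1)** It is dense.

**(IC2)** Two distinct pairs never cross at the same point.

**(IC3)** No pair crosses at 0 or 1.

**(IC4)** If $f\ne g$ and $(f-g)(t)=k\in\mathbb Z$, then on at least one side of $t$, the function $f-g-k$ takes both signs arbitrarily near $t$.

By [7, Theorem 11], there is a graph $\mathsf G_{\mathrm{ICD}}$ to which $\mathrm{LARG}(V,p)$ is almost surely isomorphic whenever $V$ is IC-dense. By [7, Theorem 12], almost every sample from $\mu_{1/2}$ is IC-dense.

**Theorem 11.** *If $H\ge\frac12$, then $\mu_H$ is universally Rado, with graph $\mathsf G_{\mathrm{ICD}}$. If $H<\frac12$, then $\mu_H^{\mathbb N}$-almost every vertex set is strongly non-Rado.*

The reason for the threshold is that the planar path $(f_1-f_2,f_3-f_4)$ can hit the origin when $H<\frac12$. On the way it visits the four half-axes in some order. Step-isometries preserve this order, up to symmetries, and we show that it has a continuous distribution. Since there is no Markov property, we must first find times, just before a hitting time, at which the past has little influence on the immediate future.

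Assume $H\ne\frac12$ and let $d\in\{1,2\}$. We identify $\mathbb R^2$ with $\mathbb C$. Up to a constant factor, $d$-dimensional fractional Brownian motion is given by the Mandelbrot–Van Ness representation [13]:
$$B(t)=\int\big[(t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big]\,dW(u),\qquad t\in\mathbb R,$$
where $W$ is a two-sided $d$-dimensional Brownian motion. Let $Z=\xi+B$, where $\xi$ is independent of $W$ and has a positive density.

Let $\mathcal F_s$ be the completed $\sigma$-algebra generated by $\xi$ and the increments of $W$ before time $s$. For $s\ge0$ this is a Brownian filtration enlarged by independent initial information. It is therefore right-continuous, and its martingales have continuous versions.

For fixed $s$ and $t\ge0$, write
$$B(s+t)-B(s)=D_s(t)+R_s(t),\qquad R_s(t)=\int_s^{s+t}(s+t-u)^{H-1/2}\,dW(u).$$
The process $D_s$ is $\mathcal F_s$-measurable. The process $R_s$ is independent of $\mathcal F_s$, is self-similar of index $H$, and has a law invariant under orthogonal maps.

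On $[0,1]$, the Cameron–Martin space of each coordinate of $R_s$ contains $t^k$ for every $k\ge1$, since $t^k$ is a multiple of $\int_0^t(t-u)^{H-1/2}u^{k-H-1/2}\,du$. So the support of $R_s$ consists of all continuous paths starting at 0. In particular, $\mu_H$ has full support.

Given a constant $K$, put $\delta_s=(|Z(s)|/K)^{1/H}$. Call a dyadic rational $s$ *good* if $Z(s)\ne0$ and
$$|D_s(t)|\le|Z(s)|/10\quad\text{for }0\le t\le\delta_s.$$
This event belongs to $\mathcal F_s$.

**Lemma 12.** *There is a constant $K$ such that, almost surely, every zero $x\in(0,1]$ of $Z$ is a limit from the left of good times.*

*Proof.* Define kernels
$$\kappa_1(y)=y_+^{H-1/2}-(y-1)_+^{H-1/2},\qquad\kappa_2(y)=(H-\tfrac12)(1+y)^{H-3/2}\mathbf 1_{y>0},$$
and let $\zeta_i(s,h)=h^{-1/2}\int\kappa_i((s-u)/h)\,dW(u)$. Then
$$B(s)-B(s-h)=h^H\zeta_1(s,h),\qquad D_s(t)=\int_0^tv^{H-1}\zeta_2(s,v)\,dv,$$
the second identity following from the stochastic Fubini theorem. Setting $Y(s,h)=\int_0^1|\zeta_2(s,hv)|\,v^{H/2-1}\,dv$, we obtain
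$$|D_s(t)|\le(ht)^{H/2}\,Y(s,h)\qquad(0\le t\le h).\tag{6}$$

*Different scales are weakly correlated.* Both kernels belong to $L^q\cap L^{q'}$ for some conjugate exponents $q<2<q'$ close to 2. By Hölder's inequality, for $h\le h'$ the covariance of corresponding coordinates of $\zeta_i(s,h)$ and $\zeta_i(s',h')$ has absolute value at most $C(h/h')^{1/q-1/2}$, uniformly in $s$ and $s'$.

Consequently each coordinate of $\sum_{j\le n}\pm\zeta_i(s_j,2^{-j}v)$ has variance at most $Cn$, for any signs, any times $s_j$ and any $v>0$. Summing Gaussian exponential moments over the choices of signs gives
$$\mathbb E\exp\Big(\lambda\sum_{j\le n}|\zeta_i(s_j,2^{-j}v)|\Big)\le C_\lambda^n\qquad(\lambda>0).\tag{7}$$
By Jensen's inequality, a bound of the same form holds for $\sum_{j\le n}Y(s_j,2^{-j})$.

*An upper bound at most scales.* For $x\in(0,1]$, put $h_j=2^{-j}$ and $t_j=h_j(\lceil x/h_j\rceil-2)$. Then $t_j$ increases to $x$, and $t_j-t_{j-1}\in\{h_j,2h_j\}$. As $x$ varies, the tuple $(t_1,\ldots,t_n)$ takes only $2^n$ values. Let
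$$S_j=\sum_{s\in\{t_j,\,t_j-h_j\}}\big(|\zeta_1(s,h_j)|+Y(s,h_j)\big),\qquad S_j^*=\sum_{i\ge0}2^{-iH}S_{j+i}.$$
Telescoping along the times $t_m$ shows that, for $s\in\{t_j,t_j-h_j\}$,
$$|B(x)-B(s)|\le h_j^HS_j^*\quad\text{and}\quad Y(s,h_j)\le S_j^*.\tag{8}$$

By (7) and Hölder's inequality, $\mathbb E\exp(\sum_{j\le n}S_j)\le C^n$ for each $x$. A union bound and the Borel–Cantelli lemma give a constant $M_0$ such that, almost surely, for all large $n$ and all $x$, we have $\sum_{j\le n}S_j\le M_0n$. For these $n$,
$$\sum_{j\le n}S_j^*\le M_0\sum_{i\ge0}2^{-iH}(n+i)\le Mn/4,$$
where $M$ is another constant. Thus $S_j^*\le M$ for at least $3n/4$ of the indices $j\le n$.

*A lower bound at half of the scales.* Fix $x$. Given $\mathcal F_{t_j-h_j}$, the vector $\zeta_1(t_j,h_j)$ is Gaussian with covariance $(2H)^{-1}I$. The earlier vectors of this sequence are measurable with respect to that $\sigma$-algebra, because $t_{j-1}\le t_j-h_j$. So, for small $\varepsilon$, the probability that $|\zeta_1(t_j,h_j)|<2\varepsilon$ for at least $n/2$ indices $j\le n$ is at most $2^n(C\varepsilon)^{n/2}$.

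Choose $\varepsilon$ so that $4^n(C\varepsilon)^{n/2}$ is summable. Almost surely, for all large $n$ and all $x$, at least $n/2$ indices $j\le n$ then satisfy $|\zeta_1(t_j,h_j)|\ge2\varepsilon$.

*Good times.* Almost surely, every $x$ has infinitely many indices $j$ satisfying both bounds. Suppose $Z(x)=0$. For each such $j$, the triangle inequality and (8) show that one of the two times $s\in\{t_j,t_j-h_j\}$ satisfies
$$\varepsilon h_j^H\le|Z(s)|\le Mh_j^H,\qquad Y(s,h_j)\le M.$$
Take $K=\max(M,100M^2/\varepsilon)$. Then $\delta_s\le h_j$, and for $t\le\delta_s$ the bound (6) gives $|D_s(t)|\le M|Z(s)|/\sqrt{\varepsilon K}\le|Z(s)|/10$. Hence $s$ is good. $\square$

Fix this $K$. At a good time, the path follows any prescribed shape with probability bounded below. Precisely, let $g\colon[0,1]\to\mathbb R^d$ be continuous, with $g(0)=1$. Given $\mathcal F_s$, the process $t\mapsto R_s(\delta_st)/Z(s)$ has the law of $R_0/K$. It stays within $1/10$ of $g-1$ with some probability $c(g)>0$. Therefore, on the event that $s$ is good,
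$$\mathbb P\Big(\sup_{0\le t\le1}\Big|\frac{Z(s+\delta_st)}{Z(s)}-g(t)\Big|\le\frac15\ \Big|\ \mathcal F_s\Big)\ge c(g).\tag{9}$$

*Proof of Theorem 11.* The case $H=\frac12$ is in [7].

**The case $H<\frac12$.** Take $d=2$, and let $\tau$ be the first zero of $Z$ in $[0,\infty)$. The occupation measure $\nu$ of $B$ on $[0,1]$ satisfies
$$\mathbb E\int_{\mathbb R^2}|\hat\nu|^2=C\int_0^1\!\!\int_0^1|s-t|^{-2H}\,ds\,dt<\infty.$$
Hence $B([0,1])$ almost surely has positive area. Since $\xi$ has a positive density, $\mathbb P(\tau\le1)>0$.

The *itinerary* of $Z$ is the sequence of open half-axes that it visits before $\tau$, with consecutive repetitions deleted. Only finitely many letters are produced on a compact subinterval of $[0,\tau)$. So the itinerary is a finite or infinite word in four letters, and it depends in a Borel way on the path.

Fix a word $w$, and let $\mathcal E$ be the event that $\tau\le1$ and the itinerary is $w$. We show that $\mathbb P(\mathcal E)=0$.

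Let $s\in(0,\tau)$ be good, and let $n$ be the number of letters produced by time $s$. Suppose the event in (9) occurs for one of the curves $g_\pm(t)=e^{\pm2\pi it}$. Then $Z$ has no zero on $[s,s+\delta_s]$, and the argument of $Z(s+\delta_st)$ stays within $\pi/8$ of $\arg Z(s)\pm2\pi t$. The path visits at least three half-axes in cyclic order, without stepping back from one to the previous one. Hence letters $n+1$ and $n+2$ of the itinerary exist and are consecutive in the direction of $g_\pm$.

For at least one of the two signs, determined by $w$ and $n$, this is inconsistent with $w$. With $c=\min(c(g_+),c(g_-))$, we conclude that almost surely
$$\mathbb P(\mathcal E\mid\mathcal F_s)\le1-c\quad\text{at every good }s\in(0,\tau).$$
By Lemma 12 and continuity of this martingale, $\mathbb P(\mathcal E\mid\mathcal F_\tau)\le1-c$ on $\{\tau\le1\}$. But $\mathcal E\in\mathcal F_\tau$ and $\mathcal E\subseteq\{\tau\le1\}$, so $\mathbb P(\mathcal E)=0$.

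Now let $f_1,f_2,\ldots$ be sampled from $\mu_H$. The path $P=(f_1-f_2,f_3-f_4)$ is a constant multiple of a process $Z$ as above. Consider the unordered set of itineraries of the four paths $\pm P(t)$ and $\pm P(1-t)$ on $[0,1]$, using a dummy symbol for a path that has no zero or starts at zero. By Corollary 3, this set is a 4-invariant.

If it were discrete, the itinerary of $P$ would almost surely lie in a fixed countable set. This is impossible, since $\mathbb P(\tau\le1)>0$ and each word has probability zero. Theorem 8 now shows that the vertex set is almost surely strongly non-Rado.

**The case $H>\frac12$.** We verify IC-density. Full support gives (IC1), and the independent normal constants give (IC3).

The paths $(f_1-f_2,f_3-f_4)$ and $(f_1-f_2,f_1-f_3)$ are Hölder continuous with an exponent greater than $\frac12$, so their ranges have zero area. The starting point of each has a density and is independent of its increments. Hence each path almost surely misses $\mathbb Z^2$, which gives (IC2).

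For (IC4), fix $k\in\mathbb Z$. Up to a constant factor, $f_1-f_2-k$ is a process $Z$ with $d=1$. A real function has only countably many local extreme values, and $\xi$ has a density. So almost surely 0 is not a local extreme value of $Z$.

If (IC4) fails at a zero $x$, then $Z$ has a constant weak sign on each of two one-sided neighbourhoods of $x$. By the previous paragraph, these signs are strict away from $x$ and are opposite. In particular, $x$ is the first zero after some rational $r\in(0,1)$.

Fix such an $r$, let $\tau$ be the first zero after $r$, and put
$$\mathcal E_\eta=\{\tau\le1,\ \ Z(r)Z(t)\le0\text{ for all }t\in[\tau,\tau+\eta]\}.$$
It suffices to show that $\mathcal E=\bigcup_{\eta>0}\mathcal E_\eta$ is null.

Let $s\in(r,\tau)$ be good, with $\delta_s<\eta$, and use (9) with $g(t)=\cos2\pi t$. On that event, $Z$ changes sign and then regains the sign of $Z(r)$ by time $s+\delta_s$, so $\mathcal E_\eta$ fails. Since $\delta_s\to0$ as $s\to\tau$, Lemma 12 and martingale continuity give
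$$\mathbb P(\mathcal E_\eta\mid\mathcal F_\tau)\le1-c(g)\quad\text{on }\{\tau\le1\}.$$
Letting $\eta$ decrease to 0 gives the same bound for $\mathcal E$. By right-continuity of the filtration, $\mathcal E\in\mathcal F_\tau$. Hence $\mathbb P(\mathcal E)=0$, and (IC4) holds. $\square$

## 5. Non-existence of Borel criteria

Conditions such as having no integer coordinate differences, or no repeated distances, define Borel subsets of $\Omega$. The criterion in Theorem 4 instead quantifies over step-isometries. We now show that no Borel condition can replace it.

An analytic set is *complete* if every analytic set is its preimage under a Borel map. Such a set is not Borel. The standard example is the set of ill-founded trees on $\mathbb N$.

We use the following standard consequence of the relativized form of Harrison's theorem [11]. There is a Borel map $T\mapsto L_T$ from trees on $\mathbb N$ to linear orders on $\mathbb N$ such that:

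- if $T$ is well-founded, then $L_T$ is a well-order;
- otherwise, $L_T$ has order type $\alpha\cdot(1+\mathbb Q)$ for some countable ordinal $\alpha\ge1$.

To obtain $L_T$, form the product of $T$ with a tree, uniformly computable from $T$, that has branches but none hyperarithmetical in $T$. Then concatenate $\omega$ copies of its Kleene–Brouwer order.

Let $L_T\cdot n$ denote the concatenation of $n\ge1$ copies of $L_T$. If $T$ is ill-founded, these orders are all isomorphic. If $T$ is well-founded, they are rigid and pairwise non-isomorphic.

**Theorem 13.** *Let $X=U\oplus_\infty\mathbb R$, where $U$ is a separable Banach space, possibly $\{0\}$. The Rado sets of $X$ form a complete analytic set, and no Borel set separates them from the strongly non-Rado sets.*

By [3], this covers every finite-dimensional space that contains a Rado set. The idea is to place a coloured linear order on the fractional parts of the last coordinate. The coding by densely repeated blocks is in the spirit of Friedman and Stanley [10].

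*Proof.* By Lemma 7, it suffices to construct a dense sequence, in a Borel way from $T$, that is Rado when $T$ is ill-founded and strongly non-Rado otherwise.

Choose a countable dense set $D\subseteq U$, containing 0, with no two distinct points at integer distance. This can be done inductively, since spheres of positive radius are nowhere dense. We use the *background colours* $(u,n)\in D\times\mathbb Z$ and four *marker colours* $3,4,5,6$.

For $m=3,4$, let $Q_m$ be a copy of $\mathbb Q$ coloured by $m$ and the background colours, with each of these colours dense. For a countable linear order $L$, define the block
$$B_L=\mathbf 5+\sum_{l\in L}(Q_3+Q_4)+\mathbf 6,$$
where $\mathbf 5$ and $\mathbf 6$ are single points of the indicated colours. Put
$$C=\sum_{q\in\mathbb Q}B_{L(q)},$$
where $L(q)=L_T\cdot2$ for positive integers $q$, and $L(q)=L_T$ for all other $q$.

The order $C$ is countable, dense and without endpoints, and each background colour is dense in it. Identify it with $\mathbb Q\cap(0,1)$ by Cantor's back-and-forth procedure. A point $t\in C$ of colour $(u,n)$ contributes the vertex $(u,t+n)$. A point $t$ of marker colour $m$ contributes the three vertices $(0,t)$, $(0,t+1)$ and $(0,t+m)$. The resulting set $V$ is dense, and it can be enumerated in a Borel way from $T$.

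Suppose $T$ is ill-founded, so that all blocks are isomorphic. Each colour-preserving automorphism $\varphi$ of $C$ induces a step-isometry $(u,t+n)\mapsto(u,\varphi(t)+n)$ of $V$.

Let $A\subseteq C$ be finite, and consider the automorphisms fixing $A$ pointwise. A point in a block disjoint from $A$ has an infinite orbit, since we may move its block. A point outside $A$ in a copy of $Q_3$ or $Q_4$ also has an infinite orbit, since we may move it within that copy. This leaves only $A$ and the endpoints of the blocks that meet $A$. Each point of $C$ contributes at most three vertices. So algebraic closures in $V$ are finite and $\operatorname{acl}(\varnothing)=\varnothing$. By Theorem 4, $V$ is Rado.

Suppose $T$ is well-founded, and let $\theta$ be a step-isometry of $V$. Two distinct vertices are at integer distance only if they belong to the same marked triple. The distances within a triple of colour $m$ are the three distinct integers $1$, $m-1$ and $m$. By Corollary 2, there is a colour-preserving permutation $\varphi$ of the marked points of $C$ such that $\theta(0,t+i)=(0,\varphi(t)+i)$ on each triple. Since $t<t'$ exactly when $|(t+1)-t'|<1$, the map $\varphi$ is increasing.

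The colours 5 and 6 delimit the blocks, so $\varphi$ permutes the marked parts of the blocks. In the marked part of $B_L$, the maximal convex sets of colour 3 are ordered like $L$. As $L_T\not\cong L_T\cdot2$, the map $\varphi$ permutes the blocks indexed by the positive integers. Being increasing, it fixes each of them.

Their left endpoints give infinitely many vertices of $\{0\}\times(0,1)$ that are fixed by every step-isometry. Thus $E(\varnothing)$ is infinite, and $V$ is strongly non-Rado. $\square$

We finish with the question of which spaces contain a Rado set. Let $\mathcal N$ be the set of norms on $\ell_2$ satisfying $\|\cdot\|_2\le\|\cdot\|\le2\|\cdot\|_2$. It is compact and metrizable in the topology of pointwise convergence.

**Theorem 14.** *The norms in $\mathcal N$ that admit a Rado set form a complete analytic set.*

*Proof.* The proof of Lemma 7 applies jointly to the norm and the sequence. Projecting, we see that the set in question is analytic.

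Given a tree $T$, form a partially ordered set $(I,\prec)$ from mutually incomparable chains $L_T\cdot n$, $n\ge1$, together with a least element. Its underlying set can be identified with $\mathbb N$ independently of $T$. With $a=0.998$ and $b=0.999$, define
$$\|x\|_T=\max\Big\{\|x\|_2,\ \sup_{i}\frac{|x_i|}{a},\ \sup_{i\prec j}\frac{|x_i+2x_j|}{b\sqrt5}\Big\}.$$
This is a Borel map into $\mathcal N$. If $T$ is ill-founded, then the chains are isomorphic, and Corollary 6 provides a Rado set.

Suppose $T$ is well-founded, so that $(I,\prec)$ is rigid. We first show that every surjective linear isometry $J$ is $\pm\mathrm{id}$.

The unit ball is obtained from the Euclidean ball by cutting off caps around the unit vectors $\pm e_i$ and $\pm(e_i+2e_j)/\sqrt5$, $i\prec j$. Distinct vectors in this list have inner product at most $2/\sqrt5$, and hence Euclidean distance greater than $0.45$. Each cap lies within $0.07$ of its vector. The unit sphere thus consists of uniformly separated flat discs, together with a non-empty relatively open subset $S$ of the Euclidean sphere. The norm is Euclidean on the open cone over $S$.

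The discs are the maximal convex subsets of the sphere with more than one point. Hence $J$ permutes them and preserves $S$. The quadratic forms $\|Jx\|_2^2$ and $\|x\|_2^2$ therefore agree on an open set, and $J$ is orthogonal.

The centres of the two kinds of disc have the different lengths $a$ and $b$. From the first kind, $Je_i=\epsilon_ie_{\sigma(i)}$ for some signs $\epsilon_i$ and some permutation $\sigma$. From the second kind, $\sigma$ is an automorphism of $(I,\prec)$, and $\epsilon_i=\epsilon_j$ whenever $i\prec j$. Since $I$ is rigid and has a least element, $J=\pm\mathrm{id}$.

Now let $V$ be any countable dense set and let $\theta$ be a step-isometry of $V$. Take $J$ from Lemma 1 and put $\theta'=J^{-1}\theta$. Every Euclidean unit vector $u$ with $\sup_i|u_i|\le\frac12$ lies in $S$, so $\langle u,\cdot\rangle\in\Sigma$. Fix distinct $x,y\in V$, and write $v=x-y$ and $w=\theta'x-\theta'y$. By Lemma 1, each such $u$ that is orthogonal to $v$ is also orthogonal to $w$.

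Choose sixteen disjointly supported Euclidean unit vectors, each orthogonal to $v$ and $w$, and let $u_0$ be one quarter of their sum. For any $z\perp v$ and small $\epsilon>0$, the previous paragraph applies to the normalization of $u_0+\epsilon z$. It gives $z\perp w$. Hence $w=\lambda_{xy}v$ for some scalar $\lambda_{xy}$.

These scalars agree on the three sides of any non-degenerate triangle in $V$. By density, any two pairs are linked by a chain of such triangles, so the scalars are all equal. Their common value is 1, because $\theta'-\mathrm{id}$ is bounded.

Thus $\theta$ has the form $x\mapsto\pm x+c$, and is determined by its values at two points. So $\operatorname{acl}(\{x,y\})=V$ for any distinct $x,y\in V$. By Theorem 4, every countable dense set is strongly non-Rado. $\square$

## References

[1] N. Ackerman, C. Freer, A. Kruckman and R. Patel, Properly ergodic structures, arXiv:1710.09336.

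[2] N. Ackerman, C. Freer and R. Patel, Invariant measures concentrated on countable structures, *Forum Math. Sigma* 4 (2016), e17.

[3] P. Balister, B. Bollobás, K. Gunderson, I. Leader and M. Walters, Random geometric graphs and isometries of normed spaces, *Trans. Amer. Math. Soc.* 370 (2018), 7361–7389.

[4] J. Balogh, M. Walters and A. Zsák, Random geometric graphs in reflexive Banach spaces, arXiv:2409.04237.

[5] A. Bonato and J. Janssen, Infinite random geometric graphs, *Ann. Comb.* 15 (2011), 597–617.

[6] A. Bonato, J. Janssen and A. Quas, Geometric random graphs and Rado sets in sequence spaces, *European J. Combin.* 79 (2019), 1–14.

[7] A. Bonato, J. Janssen and A. Quas, Geometric random graphs and Rado sets of continuous functions, *Discrete Analysis* 2021:3.

[8] U. B. Darji, M. Elekes, K. Kalina, V. Kiss and Z. Vidnyánszky, The structure of random automorphisms of countable structures, arXiv:1705.07593.

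[9] S. J. Dilworth, Approximate isometries on finite-dimensional normed spaces, *Bull. London Math. Soc.* 31 (1999), 471–476.

[10] H. Friedman and L. Stanley, A Borel reducibility theory for classes of countable structures, *J. Symbolic Logic* 54 (1989), 894–914.

[11] J. Harrison, Recursive pseudo-well-orderings, *Trans. Amer. Math. Soc.* 131 (1968), 526–543.

[12] C. Jahel and M. Joseph, Stabilizers for ergodic actions and invariant random expansions of non-archimedean Polish groups, preprint, 2023.

[13] B. B. Mandelbrot and J. W. Van Ness, Fractional Brownian motions, fractional noises and applications, *SIAM Rev.* 10 (1968), 422–437.

[14] P. M. Neumann, The structure of finitary permutation groups, *Arch. Math.* 27 (1976), 3–17.

[15] R. Wang, L. Tang and J. Luo, Step-isometries on Banach spaces, arXiv:2611.09463.
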